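# Anchored-Agnosia Post-Processor with Guaranteed Error Correction for Min-Sum Decoding of Quantum LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post-processors that only rerun a message-passing decoder with modified input reliabilities are well suited to hardware, but their performance is known mostly from simulation. We introduce anchored-agnosia, a development of check-agnosia that uses a single finite-precision min-sum decoder, with no sorting unit and no system solver. On hypergraph products of lossless expanders of length $n$, we prove that it corrects all errors of weight up to $\Theta(\sqrt n)$ in $O(\log n)$ iterations. On the same codes, when the degrees are even, flooded check-agnosia fails on errors of constant weight. The proved radius is more than twice those we know of for other graph-local decoders of these codes. The decoder also has a threshold, below which $O(\log\log n)$ iterations give an inverse-polynomial failure probability. Under stronger expansion, the threshold persists when syndrome measurements are faulty.

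## 1 Introduction

Message-passing (MP) decoders for quantum low-density parity-check (qLDPC) codes are hindered by degeneracy. An error covering half of a stabilizer generator has the same syndrome as the other half, and a symmetric decoder cannot choose between them [2, 3]. Ordered statistics decoding [4] and stabilizer inactivation [5] address this by solving a linear system after the MP decoder has failed.

The check-agnosia (CA) post-processor of du Crest, Garcia-Herrero, Mhalla, Savin and Valls [1] removes the solver. It sorts the checks by reliability and reruns min-sum up to $\lambda$ times, each time erasing the a priori information on the support of one check. Other methods that steer the MP decoder through its inputs include guided decimation [6], degeneracy cutting [7], Relay-BP [8] and PriorTilt [9]. The evidence for these methods is mainly numerical. Rigorous results for min-sum concern specific configurations, such as errors of weight three on the toric code [10] or families of trapping sets [11]. We know of no min-sum post-processor with a proved threshold, or with a proved radius proportional to the distance.

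Such guarantees exist for other algorithms on quantum expander codes. Small-set-flip [12] has a threshold [13] and tolerates syndrome errors [14]. Small-set-find [15], followed by small-set-peeling [16], is another graph-local decoder. Both search over subsets of the stabilizer generators. Ostrev's decoder [17] avoids this search and has a larger radius, but it works on whole rows and columns of the syndrome and is not graph-local.

This paper makes two contributions.

First, we give a post-processor that obtains these guarantees from an unmodified normalized min-sum (NMS) decoder, by changing only its inputs. It erases the priors of all unreliable qubits of one type at once. It then recovers them from a single layer of checks, called the anchor, which changes cyclically.

Second, we prove a decoding radius (Theorem 1), a threshold (Theorem 2) and tolerance to syndrome errors (Theorem 3). We also show that flooded CA has constant radius on the same codes when the degrees are even (Proposition 1). All results are analytical. They require expansion, and do not cover the column-weight-three codes simulated in [1].

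Several ingredients come from earlier work. Fixing one qubit of a generator to remove its degeneracy appears in [7, 16, 18]. The two qubit types are scheduled separately in [11], and successive runs are chained in [8]. Expansion arguments for saturated messages go back to [19]. Further sources are credited where they are used.

Section 2 fixes the notation. Section 3 presents the decoder and its local analysis, and Section 4 its hardware cost. Section 5 establishes the error-correction guarantees, and Section 6 concludes.

## 2 Algorithmic Background

**Codes.** For $i=1,2$, let $G_i$ be a bipartite graph on $V_i\cup C_i$. Vertices of $V_i$ have degree $\Delta_i$, and vertices of $C_i$ have nonzero bounded degree. We write $\mathcal N(\cdot)$ for neighborhoods. For one type of Pauli error, the hypergraph product code [20] has the following Tanner graph, with parity-check matrix $\mathbf H$:

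- the checks are the pairs $(a,b)\in C_1\times C_2$;
- a qubit of *type 1* is a pair $(u,b)\in V_1\times C_2$, and its checks are $\mathcal N(u)\times\{b\}$;
- a qubit of *type 2* is a pair $(a,v)\in C_1\times V_2$, and its checks are $\{a\}\times\mathcal N(v)$.

Let $\mathcal Q$ be the set of qubits, $n=|\mathcal Q|$, $\Delta=\max_i\Delta_i$, and let $\omega$ be the largest check degree. For $(u,v)\in V_1\times V_2$, the generator $\mathbf g_{u,v}$ has support $(\{u\}\times\mathcal N(v))\cup(\mathcal N(u)\times\{v\})$, and $\mathbf H\mathbf g_{u,v}=0$. Let $\mathcal S$ be the span of the generators.

The decoder receives $\mathbf s=\mathbf H\mathbf e+\mathbf d$, where the syndrome error $\mathbf d$ is zero unless stated otherwise. An estimate $\mathbf x$ *corrects* $\mathbf e$ if $\mathbf x+\mathbf e\in\mathcal S$. A random set $Y$ is *local stochastic* with parameter $p$ if $\Pr(A\subseteq Y)\le p^{|A|}$ for every set $A$.

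**Expansion.** We assume that there are integers $\sigma_i$ and reals $\varepsilon_i>0$ such that
$$|\mathcal N(U)|\ge(1-\varepsilon_i)\Delta_i|U|\qquad\text{for all }U\subseteq V_i\text{ with }|U|\le\sigma_i .$$
In a quantum expander code, $G_1$ and $G_2$ are one biregular graph read in its two directions. Either order may be used, for both types of Pauli error. For any $\varepsilon_i>1/\Delta_i$, a random biregular graph has this property with $\sigma_i=\Theta(\sqrt n)$, with high probability [21, Theorem 8.7].

**Min-sum.** Fix a prior magnitude $\gamma>0$ and a saturation level $M\ge\gamma$. Fix also a nondecreasing map $f$ with $f(0)=0$ and $f(\gamma)>0$, which models normalization and rounding. Given input log-likelihood ratios (LLRs) with $|\gamma_q|\le\gamma$, flooded NMS sets $\mu^{(1)}_{q\to c}=\gamma_q$ and computes, for $j\ge1$,
$$\mu^{(j)}_{c\to q}=(-1)^{s_c}\prod_{q'\in\mathcal N(c)\setminus q}\operatorname{sign}\big(\mu^{(j)}_{q'\to c}\big)\cdot f\Big(\min_{q'\in\mathcal N(c)\setminus q}|\mu^{(j)}_{q'\to c}|\Big),$$
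$$S_q^{(j)}=\sum_{c\in\mathcal N(q)}\mu^{(j)}_{c\to q},\qquad \mu^{(j+1)}_{q\to c}=\operatorname{sat}_M\big(\gamma_q+S^{(j)}_q-\mu^{(j)}_{c\to q}\big).$$
Here $\operatorname{sat}_M$ clips to $[-M,M]$, and sums are computed without overflow. The hard decision is $0$ if $\gamma_q+S_q^{(j)}>0$ and $1$ if this value is negative. A tie leaves the current estimate unchanged.

Put $m_1=\gamma$ and $m_j=M$ for $j\ge2$. At iteration $j$, qubit messages have magnitude at most $m_j$, and check messages at most $f(m_j)$. Define
$$\kappa=1+\Big\lceil\frac{M+\gamma}{f(\gamma)}\Big\rceil,\qquad k_1=\Big\lfloor\frac{\Delta_1-\kappa}{4}\Big\rfloor,\qquad k_2=\Big\lfloor\frac{\Delta_2-\kappa}{2}\Big\rfloor,$$
and assume $\Delta_i\ge\kappa$. Three-level min-sum ($\gamma=M=1$, $f=\mathrm{id}$) has $\kappa=3$. The flooded decoder of [1] ($\gamma=12$, $M=31$, scaling factor $0.875$) has $\kappa\le6$.

**Layers.** We partition $C_1$ into layers $R_1,\dots,R_\chi$ such that each $u\in V_1$ has at most one neighbor in each layer. Greedy coloring gives $\chi\le\omega\Delta_1$.

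## 3 Anchored-Agnosia Decoder

We first describe the decoder, and then give two local conditions under which it makes progress.

### 3.1 Generic Anchored-Agnosia Decoder

Fix any even number $I\ge2$. The call $\mathrm{MP}_i(\mathbf x)$ runs $I$ iterations of NMS on the syndrome $\mathbf s$, with inputs $\gamma_q=(-1)^{x_q}\gamma$. It returns the hard decisions of iteration $I-1$ on the qubits of type $i$, and those of iteration $I$ on the other qubits.

> **Algorithm 1: Anchored-Agnosia Decoder**
>
> Set $\mathbf x\leftarrow0$. Perform $N$ rounds, letting the anchor $R$ run cyclically through $R_1,\dots,R_\chi$. Each round has three steps.
>
> 1. Set $\mathbf x\leftarrow\mathrm{MP}_1(\mathbf x)$. *Flag* every type-1 qubit for which $|S_q^{(1)}|<(2k_1+\kappa)f(\gamma)$ in this run.
> 2. Set $\gamma_q=0$ on the flagged qubits and on the type-2 qubits $(a,v)$ with $a\notin R$. Set $\gamma_q=(-1)^{x_q}\gamma$ elsewhere. Run one NMS iteration, and update $\mathbf x$ on the flagged qubits only.
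> 3. Set $\mathbf x\leftarrow\mathrm{MP}_2(\mathbf x)$.
>
> Return $\mathbf x$.

The intuition is as follows. Within a generator, each type-1 qubit shares a check with each type-2 qubit. If the type-2 qubits clearly favor one of the two equivalent solutions, Step 1 converges to it. Otherwise the type-1 qubits all see a weak vote and are flagged. Step 2 silences all checks outside the anchor, so the flagged qubits all listen to the same type-2 qubit. Step 3 spreads their common choice to the whole generator.

### 3.2 Decoding Without System Solver

The conditions below play the role of the no-stopping subset condition of [1]. We state them so that they also cover faulty syndromes.

A check *touches* a set of qubits if it contains one of them. Fix a set $Z\subseteq\mathcal Q$, and call a check *clean* if it does not touch $Z$. Fix a vector $\mathbf z$ and nonnegative integers $\ell_i,\theta_i$ satisfying the following assumption.

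**(A)** $(\mathbf H\mathbf z)_c=s_c$ on every clean check. Each type-$i$ qubit outside $Z$ has at most $\theta_i$ checks that are not clean. Moreover, $\ell_i+2\theta_i\le k_i$.

For ideal syndromes, one takes $Z=\emptyset$, $\theta_i=0$ and $\ell_i=k_i$.

Replacing $(\mathbf x,\mathbf s)$ by $(\mathbf x+\mathbf z,\mathbf s+\mathbf H\mathbf z)$ multiplies all messages at $q$ by $(-1)^{z_q}$ and leaves the flags unchanged. In the proofs of this section we therefore take $\mathbf z=0$, so that $s_c=0$ on clean checks.

For $\eta=\pm1$, call $q$ *$\eta$-polarized* at iteration $j$ if $\eta S_q^{(j)}\ge\kappa f(m_j)$.

**Lemma 1.** *If at least $\Delta_i-k_i$ checks send $\eta f(m_j)$ to a type-$i$ qubit at iteration $j$, then it is $\eta$-polarized. An $\eta$-polarized qubit has an a posteriori LLR of sign $\eta$, and sends $\eta M$ on all its edges at iteration $j+1$.*

*Proof.* For the first claim, $\eta S_q^{(j)}\ge(\Delta_i-2k_i)f(m_j)\ge\kappa f(m_j)$. For the second,
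$$\eta\big(\gamma_q+S_q^{(j)}-\mu^{(j)}_{c\to q}\big)\ge-\gamma+(\kappa-1)f(\gamma)\ge M,$$
and $\eta(\gamma_q+S_q^{(j)})\ge-\gamma+\kappa f(\gamma)>0$. ∎

A set $T\subseteq\mathcal Q\setminus Z$ is *settled on $\mathbf z$* if $\mathbf x=\mathbf z$ on $T$, and each type-$i$ qubit of $T$ has at least $\Delta_i-k_i$ checks whose qubits all lie in $T$. A union of sets settled on $\mathbf z$ is settled on $\mathbf z$.

**Lemma 2.** *Let $T$ be settled on $\mathbf z$.*

1. *In any NMS run with inputs $(-1)^{z_q}\gamma$ on $T$, each $q\in T$ sends $(-1)^{z_q}m_j$ at every iteration $j$.*
2. *In all later rounds, $T$ stays settled and none of its qubits is flagged.*
3. *Suppose a type-$i$ qubit $q\notin Z$ has at least $\Delta_i-k_i$ clean checks whose other qubits lie in $T$. Then $T\cup\{q\}$ is settled on $\mathbf z$ after one round.*

*Proof.* If all qubits of $T$ send $m_j$, then the checks inside $T$ send $f(m_j)$. By Lemma 1, the qubits of $T$ are polarized positively and send $M$ at the next iteration. This proves (1) by induction, and shows that Steps 1 and 3 keep $\mathbf x=0$ on $T$.

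A type-1 qubit of $T$ has $S^{(1)}_q\ge(\Delta_1-2k_1)f(\gamma)\ge(2k_1+\kappa)f(\gamma)$. It is not flagged, so Step 2 does not change it. This proves (2).

In (3), Lemma 1 polarizes $q$ positively at every iteration of Step 3. ∎

In particular, if $\mathbf H\mathbf x=\mathbf s$ at the end of a round, then $\mathcal Q$ is settled on $\mathbf x$. The usual stopping test can therefore be added without changing the output.

The next lemma resolves the degeneracy.

**Lemma 3.** *Let $T$ be settled on $\mathbf z$ and disjoint from the support of $\mathbf g_{u,v}$. Let $D_1\subseteq\mathcal N(u)$ and $D_2\subseteq\mathcal N(v)$ satisfy $|D_i|\ge\Delta_i-\ell_i$. Write $p_b=(u,b)$, $q_a=(a,v)$, and*
$$\Gamma=\{p_b:b\in D_2\}\cup\{q_a:a\in D_1\}.$$
*Suppose that in each check $(a,b)\in D_1\times D_2$, all qubits other than $p_b$ and $q_a$ lie in $T\cup Z$. Then after $\chi$ rounds, $T\cup(\Gamma\setminus Z)$ is settled on $\mathbf z$ or on $\mathbf z+\mathbf g_{u,v}$.*

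*Proof.* We may assume $\Gamma\not\subseteq Z$. Then $q_{a^*}\notin Z$ for some $a^*\in D_1$. Otherwise, some $p_b\notin Z$ would have at least $|D_1|>\theta_1$ checks that are not clean. Consider the round whose anchor contains $a^*$.

Call the clean checks of $D_1\times D_2$ *links*. A type-$i$ qubit of $\Gamma\setminus Z$ has at least $\Delta_i-\ell_i-\theta_i\ge\Delta_i-k_i$ links. In Steps 1 and 3, the qubits of $T$ send the largest possible positive message. Hence a link $(a,b)$ relays the message of $p_b$ to $q_a$, and conversely, with $f$ applied to its magnitude. By Lemma 1, this gives:

(∗) Suppose all type-$i$ qubits of $\Gamma\setminus Z$ are $\eta$-polarized at iteration 1 of $\mathrm{MP}_i$. Then they are $\eta$-polarized at all odd iterations, and the other qubits of $\Gamma\setminus Z$ are $\eta$-polarized at all even iterations. So $\mathrm{MP}_i$ returns the same bit on all of $\Gamma\setminus Z$.

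*Step 1.* Let $\beta=\sum_{a\in D_1}(-1)^{x_{q_a}}$ at the start of the round. In the first iteration every check sends $\pm f(\gamma)$, and a link $(a,b)$ sends $(-1)^{x_{q_a}}f(\gamma)$ to $p_b$. Each $p_b\in\Gamma\setminus Z$ has at most $\ell_1$ checks outside $D_1\times D_2$, and at most $\theta_1$ checks that are not clean. Therefore
$$\big|S^{(1)}_{p_b}/f(\gamma)-\beta\big|\le\ell_1+2\theta_1\le k_1 .$$
If one of these $p_b$ is not flagged, then $|\beta|\ge k_1+\kappa$. All of them are then $\operatorname{sign}(\beta)$-polarized, and (∗) applies. So after Step 1, either $\mathbf x$ is constant on $\Gamma\setminus Z$, or every $p_b\in\Gamma\setminus Z$ is flagged. Let $\xi$ be the value of $x_{q_{a^*}}$ at this point.

*Step 2.* Let $(a^*,b)$ be a link. If $p_b$ is not flagged, we are in the first case, and $x_{p_b}=\xi$ already.

Suppose $p_b$ is flagged. No other qubit of the check $(a^*,b)$ is erased, since $a^*\in R$ and no qubit of $T$ is flagged. This check therefore sends $(-1)^\xi f(\gamma)$ to $p_b$. Every other check $(a,b)$ of $p_b$ has $a\notin R$, so it contains the erased qubit $(a,v)$ and sends $0$. Again $x_{p_b}=\xi$.

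Thus $x_{p_b}=\xi$ for at least $\Delta_2-\ell_2-\theta_2$ values of $b\in D_2$.

*Step 3.* For each $q_a\in\Gamma\setminus Z$, at most $\theta_2$ of these values of $b$ give a check $(a,b)$ that is not clean. So at least $\Delta_2-\ell_2-2\theta_2\ge\Delta_2-k_2$ links send $(-1)^\xi f(\gamma)$ to $q_a$ in the first iteration. By Lemma 1 and (∗), the round ends with $\mathbf x=\xi$ on $\Gamma\setminus Z$.

Hence $\mathbf x=\xi\,\mathbf g_{u,v}$ on $T\cup(\Gamma\setminus Z)$, and all links lie inside this set. It is therefore settled on $\xi\,\mathbf g_{u,v}$, and remains so by Lemma 2. ∎

## 4 Hardware Architecture

We use the flooded architecture model of [1]. A run of $I$ iterations takes $1+2I$ clock cycles at frequency $f_F$, and one decoder consumes power $P_F$. The three steps of a round reuse the same decoder.

The control logic consists of one estimate bit and an input multiplexer per qubit, one flag bit and a comparator per type-1 qubit, and counters. Neglecting this logic, as [1] does for its post-processing elements, we obtain:

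- Latency: $(4I+5)N/f_F$, that is, 13 clock cycles per round when $I=2$.
- Power: $P_F$.

The parallel CA architecture consumes $(\lambda+1)P_F$. It also needs a sorting unit, which accounts for $0.45\,\mu$s of the $1.1\,\mu$s of the fastest FPGA design in [1]. Algorithm 1 needs neither the extra decoders nor the sorting unit. The bounds on $N$ below are worst-case bounds, and we do not claim a lower absolute latency for short codes.

## 5 Error Correction Performance

For a pair $\ell=(\ell_1,\ell_2)$ with $0\le\ell_i\le k_i$, define
$$\rho(\ell)=\max_i\frac{2\varepsilon_i\Delta_i}{\ell_i+1},\qquad t(\ell)=\min_i\Big(1-\frac{\varepsilon_i\Delta_i}{\ell_i+1}\Big)\sigma_i .$$
If $\rho(\ell)<1$, then $t(\ell)>\tfrac12\min_i\sigma_i$. In that case we put, for $w\ge1$,
$$L_\ell(w)=\Big\lceil\frac{\log 2w}{\log(1/\rho(\ell))}\Big\rceil,\qquad N_\ell(w)=(2\chi+1)L_\ell(w).$$
We also write $k=(k_1,k_2)$, $\delta=\omega\Delta$, $B=\omega\Delta^3$ and $p_0=\tfrac12(2\delta^2)^{-B}$.

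### 5.1 Guarantees

**Theorem 1 (radius).** *Suppose $\rho(k)<1$ and $1\le w<t(k)$. Every error of weight at most $w$ is corrected after $N_k(w)$ or more rounds.*

**Theorem 2 (threshold).** *Suppose $\rho(k)<1$, and let $w\ge1$ be an integer with $\delta w<t(k)$. If the error is local stochastic with parameter $p\le p_0$, then after $N_k(w)$ rounds the decoder fails with probability at most $2n(p/p_0)^w$.*

For quantum expander codes and $p<p_0$, the failure probability is thus $e^{-\Omega(\sqrt n)}$ after $O(\log n)$ iterations. For any fixed $c$, it is at most $n^{-c}$ after $O(\log\log n)$ iterations.

For large degrees, the condition $\rho(k)<1$ tends to $\varepsilon_1<1/8$ and $\varepsilon_2<1/4$. It is already met by random $(7,11)$-biregular graphs with three-level min-sum. Taking $\Delta_1=11$, $\Delta_2=7$ and $\varepsilon_i\Delta_i=1.1$ gives $k=(2,2)$ and $t(k)>0.63\min_i\sigma_i$.

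**Theorem 3 (faulty syndromes).** *Let $\ell_i=\lfloor k_i/3\rfloor$, and suppose $\rho(\ell)<1$.*

1. *If $|\mathbf e|+|\mathbf d|\le w<t(\ell)$, then after $N_\ell(w)$ rounds, $\mathbf x+\mathbf e$ is equivalent modulo $\mathcal S$ to an error of weight at most $B|\mathbf d|$.*
2. *Consider $\tau$ cycles. Each adds new qubit errors, measures the syndrome once, and applies the output of $N_\ell(w)$ rounds. The last measurement is ideal. Suppose the set of all qubit and measurement faults is local stochastic with parameter $p$, where $p'=(2\Delta+1)p\le p_0$. If $w\ge1$ is an integer with $\delta w<t(\ell)$, then the final error lies outside $\mathcal S$ with probability at most $2n\tau(p'/p_0)^w$.*

Erasing a single check gives no comparable guarantee, as we prove in Appendix B.

**Proposition 1.** *Suppose $\rho(k)<1$, the degrees $\Delta_1,\Delta_2$ are even, and $\sigma_1,\sigma_2$ are large enough in terms of $\Delta$ and $\omega$. Then both CA algorithms of [1], run with the flooded NMS decoder of Section 2, fail on some error of weight $\Delta_1+\Delta_2$. This holds for every $\lambda$, every reliability metric and every number of iterations.*

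Table 1 compares the proved radii. Ours exceeds $\sigma/2$, while those of the two earlier graph-local decoders are below $\sigma/4$. Ostrev's non-local decoder retains a larger radius under weaker expansion.

| Decoder | Graph-local | Expansion | Proved radius | At $\varepsilon=\frac1{20}$, $r=\frac12$ |
|---|---|---|---|---|
| Small-set-flip, as tabulated in [15] | yes | $\varepsilon<1/8$ | below $0.24\,\sigma$ | $0.058\,\sigma$ |
| Small-set-find and peeling [15, 16] | yes | $\varepsilon<1/10$ | $(1-10\varepsilon)r\sigma/4$ | $0.062\,\sigma$ |
| Ostrev [17] | no | $\varepsilon<1/3$ | $\frac{1-3\varepsilon}{1-2\varepsilon}\sigma$ | $0.944\,\sigma$ |
| Algorithm 1 | yes | $\varepsilon<1/8$ | $(1-4\varepsilon)\sigma$ | $0.8\,\sigma$ |

*Table 1: Radii on quantum expander codes, up to additive constants. Here $\varepsilon=\max_i\varepsilon_i$, $\sigma=\min_i\sigma_i$, and $r\le1$ is the ratio of the degrees. The last row assumes $\kappa=3$, $4\mid\Delta_1$ and $\Delta_2\ge4$. Small-set-flip also works for $\varepsilon<1/6$, with radius $\sigma/(3(1+\Delta))$ [12].*

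### 5.2 Adversarial Errors

From now on, fix $\ell$ with $\rho=\rho(\ell)<1$, and drop it from the notation $t,L,N$.

A set $\Omega\subseteq\mathcal Q$ is *closed* if each type-$i$ qubit outside $\Omega$ has at most $\ell_i$ checks touching $\Omega$. The *closure* $\operatorname{cl}(Y)$ is obtained from $Y$ by repeatedly adding a qubit that violates this condition. By induction, it lies in every closed set containing $Y$. The decoder never computes these sets.

The next lemma applies Viderman's envelope argument [22] to each factor, as in [17]. Its private neighborhoods are related to the critical generators of [12].

**Lemma 4.** *Let $1\le|Y|\le w<t$. There are sets $U_i\subseteq V_i$ and $P_i\subseteq C_i$, with $\mathcal N(U_i)\subseteq P_i$, such that:*

1. *$W=(U_1\times P_2)\cup(P_1\times U_2)$ is closed and contains $Y$.*
2. *Each $u\in U_i$ has a level $\operatorname{lev}(u)\in\{0,\dots,L(w)-1\}$ and a set $D(u)\subseteq\mathcal N(u)$ with $|D(u)|\ge\Delta_i-\ell_i$. If $a\in D(u)$, then all other neighbors of $a$ in $U_i$ have level less than $\operatorname{lev}(u)$. In particular, the sets $D(u)$ are disjoint.*

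*Proof.* Take $i=1$, the other case being symmetric, and put $h=\ell_1+1$. Start with $U_1=\{u:(u,b)\in Y\}$ and $P_1=\mathcal N(U_1)\cup\{a:(a,v)\in Y\}$. While some $u\notin U_1$ has at least $h$ neighbors in $P_1$, add $u$ to $U_1$ and $\mathcal N(u)$ to $P_1$.

The inequality $|P_1|\le(\Delta_1-h)|U_1|+h|Y|$ holds initially. It is preserved, because each step adds at most $\Delta_1-h$ elements to $P_1$. As long as $|U_1|\le\sigma_1$, expansion then gives
$$(h-\varepsilon_1\Delta_1)|U_1|\le h|Y| .$$
Since $|Y|<t$, the size of $U_1$ never reaches $\sigma_1$. Since $\rho<1$, we also get $|U_1|<2w$.

By construction $Y\subseteq W$, and all checks touching $W$ lie in $P_1\times P_2$. A qubit $(u,b)\notin W$ has either $b\notin P_2$ or $u\notin U_1$. In both cases at most $\ell_1$ of its checks lie in $P_1\times P_2$. The same argument applies to type 2, which proves (1).

Put $U^{(0)}=U_1$. Let $U^{(r+1)}$ consist of those $u\in U^{(r)}$ having at least $h$ neighbors adjacent to another member of $U^{(r)}$. By expansion, at most $2\varepsilon_1\Delta_1|U^{(r)}|$ edges lead from $U^{(r)}$ to such shared neighbors. Hence $|U^{(r+1)}|\le\rho|U^{(r)}|$, and $U^{(L(w))}=\emptyset$.

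Let $\operatorname{lev}(u)$ be the last $r$ with $u\in U^{(r)}$. Let $D(u)$ be the set of neighbors of $u$ adjacent to no other member of $U^{(\operatorname{lev}(u))}$. These choices satisfy (2). ∎

**Proposition 2.** *Suppose (A) holds for $\mathbf z=\mathbf e$. Let $1\le|Y|\le w<t$, and suppose $\operatorname{cl}(Y)$ contains $Z$ and the support of $\mathbf e$. After $N(w)$ or more rounds, $\mathbf x+\mathbf e$ is equivalent modulo $\mathcal S$ to a vector supported on $Z$.*

*Proof.* Apply Lemma 4 and write $L=L(w)$. For $(u,v)\in U_1\times U_2$, define the *cell*
$$\Gamma_{u,v}=(\{u\}\times D(v))\cup(D(u)\times\{v\}),$$
and let its *rank* be $\operatorname{lev}(u)+\operatorname{lev}(v)$. Let $T_r$ consist of $\mathcal Q\setminus W$ and of the qubits outside $Z$ in cells of rank less than $r$. We show by induction that after $r\chi$ rounds, $T_r$ is settled on some $\mathbf z\in\mathbf e+\mathcal S$. Every such $\mathbf z$ satisfies (A).

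For $r=0$, the set $W$ is closed and contains $\operatorname{cl}(Y)$. So $T_0$ is settled on $\mathbf e$ when $\mathbf x=0$.

Now let $\Gamma_{u,v}$ have rank $r$. We verify the hypotheses of Lemma 3 with $T=T_r$, $D_1=D(u)$ and $D_2=D(v)$.

- Consider a check $(a,b)\in D(u)\times D(v)$ and one of its qubits $(u',b)$ with $u'\ne u$. If $u'\notin U_1$, this qubit lies outside $W$. Otherwise $\operatorname{lev}(u')<\operatorname{lev}(u)$, and it lies in the cell $\Gamma_{u',v}$, of smaller rank. Either way it lies in $T_r\cup Z$. The same holds for type 2.
- A qubit $(u,b)$ in the support of $\mathbf g_{u,v}$ lies in $W$. If it lies in a cell $\Gamma_{u,v'}$ with $v'\ne v$, then $b\in D(v')\cap\mathcal N(v)$, so $\operatorname{lev}(v')>\operatorname{lev}(v)$. The same holds for type 2. Thus $\mathbf g_{u,v}$ vanishes on $T_r$ and on all other cells of rank $r$.

Lemma 3 therefore applies to every cell of rank $r$. By the second point, the generators it selects can all be added to $\mathbf z$ without affecting one another's cells. So $T_{r+1}$ is settled after $\chi$ further rounds. All cells have been treated after $(2L-1)\chi$ rounds.

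It remains to treat the qubits of $W\setminus Z$ that lie in no cell. Let $(u,b)$ be one of them, and let $a\in D(u)$. Each type-2 qubit $(a,v)$ of the check $(a,b)$ lies outside $W$ or in $\Gamma_{u,v}$. Each other type-1 qubit $(u',b)$ lies outside $W$ or has $\operatorname{lev}(u')<\operatorname{lev}(u)$. At least $\Delta_1-\ell_1-\theta_1\ge\Delta_1-k_1$ of these checks are clean.

By Lemma 2(3), these qubits are settled in increasing order of $\operatorname{lev}(u)$, one level per round. The remaining type-2 qubits are settled in the same way during the same rounds. After $(2L-1)\chi+L\le N(w)$ rounds, $\mathcal Q\setminus Z$ is settled on some $\mathbf z\in\mathbf e+\mathcal S$, and it stays so. ∎

*Proof of Theorem 1.* The zero error is corrected by Lemma 2. Otherwise, apply Proposition 2 with $\ell=k$, $\theta_i=0$, $Z=\emptyset$ and $Y=\operatorname{supp}\mathbf e$. ∎

### 5.3 Random Errors and Faulty Syndromes

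The set $W$ can have size quadratic in $|Y|$, which is too large for a percolation argument. The closure itself is much smaller, as we prove in Appendix A.

**Lemma 5.** *If $|Y|<t$, then $|\operatorname{cl}(Y)|\le B|Y|$.*

Call two qubits *adjacent* if they share a check. This graph has degree at most $\delta$. Build $\operatorname{cl}(Y)$ one qubit at a time, inserting the elements of $Y$ first. A qubit added later is adjacent to the qubits that cause its addition. By induction, every connected component $K$ of the current set satisfies
$$K\subseteq\operatorname{cl}(Y\cap K).\tag{1}$$
A component $K$ of the final set is closed, so $K=\operatorname{cl}(Y\cap K)$.

The following counting argument is in the spirit of [13, 23].

**Lemma 6.** *Let $Y$ be local stochastic with parameter $p\le p_0$, and let $w\ge1$ be an integer with $\delta w<t$. The probability that some component of $\operatorname{cl}(Y)$ contains at least $w$ elements of $Y$ is at most $2n(p/p_0)^w$.*

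*Proof.* Stop the construction when a component $K$ first contains $y\ge w$ elements of $Y$. The last insertion merged at most $\delta$ components, so $y\le\delta(w-1)+1\le\delta w<t$. By (1) and Lemma 5, $|K|\le By$.

A connected set of size $m$ is specified by a traversal of a spanning tree. There are thus at most $n\delta^{2m}$ such sets, and each has $2^m$ subsets. The probability is at most
$$\sum_{y\ge w}p^y\sum_{m\le By}n(2\delta^2)^m\le2n\sum_{y\ge w}2^{-y}(p/p_0)^y\le2n(p/p_0)^w.\qquad∎$$

For each check, choose one of its qubits once and for all. Let $Y_{\mathbf d}$ be the set of qubits chosen by the checks in the support of $\mathbf d$. Assumption (A) holds for $\mathbf z=\mathbf e$ and $Z=\operatorname{cl}(Y_{\mathbf d})$ in two settings:

- $\mathbf d=0$, with $\ell=k$ and $\theta_i=0$;
- $\mathbf d$ arbitrary, with $\ell_i=\theta_i=\lfloor k_i/3\rfloor$.

**Lemma 7.** *In either setting, suppose $Y_{\mathbf d}\subseteq Y$ and $\operatorname{supp}\mathbf e\subseteq\operatorname{cl}(Y)$. Suppose each component of $\operatorname{cl}(Y)$ contains at most $w<t$ elements of $Y$. After $N(w)$ rounds, $\mathbf x+\mathbf e$ is equivalent to a vector supported on $\operatorname{cl}(Y_{\mathbf d})$.*

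*Proof.* Fix a component $K$. Compare the actual decoding with a second one, in which only the qubit errors in $K$ and the faulty checks touching $K$ are kept. The qubits chosen by these checks lie in $K$.

The complement of $\operatorname{cl}(Y)$ is settled from the start of the first decoding. The complement of $K$ is settled from the start of the second. By Lemma 2, the qubits outside $\operatorname{cl}(Y)$ keep the estimate $0$, are never flagged, and send the same messages in both decodings.

A check touching $K$ contains no qubit of another component, so it has the same syndrome bit in both decodings. By induction on the iterations, the two estimates agree on $K$.

Apply Proposition 2 to the second decoding, with $Y\cap K$ in place of $Y$ and $Z=\operatorname{cl}(Y_{\mathbf d}\cap K)$. It shows that $(\mathbf x+\mathbf e)|_K$ is equivalent to a vector supported on $\operatorname{cl}(Y_{\mathbf d})$. Summing over the components proves the claim. ∎

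*Proof of Theorem 2.* Apply Lemmas 6 and 7 in the first setting, with $Y=\operatorname{supp}\mathbf e$. ∎

*Proof of Theorem 3.* For (1), apply Lemma 7 with $Y=\operatorname{supp}\mathbf e\cup Y_{\mathbf d}$. Lemma 5 gives $|\operatorname{cl}(Y_{\mathbf d})|\le B|\mathbf d|$.

For (2), let $\mathbf e_r$ and $\mathbf d_r$ be the new faults of cycle $r$, with $\mathbf d_0=\mathbf d_\tau=0$. Put
$$Y_r=Y_{\mathbf d_{r-1}}\cup\operatorname{supp}\mathbf e_r\cup Y_{\mathbf d_r}.$$
At most $2\Delta+1$ faults can place a given qubit in $Y_r$, and distinct qubits depend on distinct faults. So $Y_r$ is local stochastic with parameter $p'$. By Lemma 6, except with probability $2n\tau(p'/p_0)^w$, every component of every $\operatorname{cl}(Y_r)$ contains fewer than $w$ elements of $Y_r$.

Suppose this holds, and that the error left by cycle $r-1$ is equivalent to one supported on $\operatorname{cl}(Y_{\mathbf d_{r-1}})$. The error decoded in cycle $r$ is then equivalent to one supported on $\operatorname{cl}(Y_r)$. Equivalent errors have the same syndrome. By Lemma 7, the error left by cycle $r$ is therefore equivalent to one supported on $\operatorname{cl}(Y_{\mathbf d_r})$. For $r=\tau$ this set is empty. ∎

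## 6 Conclusions

Erasing priors and rerunning a single finite-precision min-sum decoder is enough to decode quantum expander codes up to a constant fraction of their distance. It also gives a threshold, including with faulty syndrome measurements. The change from check-agnosia is to erase all unreliable qubits of one type together, and to give them a common anchor.

The analysis has limits. The constant $p_0$ proves that a threshold exists, but is far too small to estimate it. The expansion conditions need degrees larger than those of the codes currently favored for experiments. Under syndrome noise we use $O(\log\log n)$ iterations per cycle for polynomially many cycles, whereas parallel small-set-flip uses a constant number of steps [14]. Proposition 1 concerns the flooded schedule only. Extending the guarantees to layered schedules, lifted product codes and space-time decoding graphs remains open, as does a numerical evaluation of Algorithm 1.

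## Appendix A: Size of the closure

We prove Lemma 5 by the linear-algebraic and polynomial methods of bootstrap percolation [24, 25]. Assume $Y\ne\emptyset$, and take $U_i$, $P_i$ and $D(u)$ from Lemma 4.

Label the elements of $P_i$ by distinct real numbers. Let $\mathcal F_i$ be the space of real functions on $P_i$ that agree, on each $\mathcal N(u)$ with $u\in U_i$, with a polynomial of degree at most $\ell_i$ in the label.

Call $J\subseteq P_i$ *free* if it consists of one element of each $D(u)$, together with all elements that lie in no $D(u)$. Since $1\le|D(u)|\le\Delta_i$, the set $P_i$ is covered by $\Delta_i$ free sets.

Any function on a free set extends to a member of $\mathcal F_i$. To see this, process the vertices $u\in U_i$ in decreasing order of level. Each element of $\mathcal N(u)\setminus D(u)$ lies in no set $D(u')$, or in one with $\operatorname{lev}(u')>\operatorname{lev}(u)$. So it already has a value. Together with the chosen element of $D(u)$, at most $\ell_i+1$ values are prescribed on $\mathcal N(u)$. Interpolation then defines the values on the rest of $D(u)$.

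It follows that $\mathcal F=\mathcal F_1\otimes\mathcal F_2$, a space of functions on $P_1\times P_2$, restricts onto $\mathbb R^{J_1\times J_2}$ for all free sets $J_1,J_2$.

Write $\partial A$ for the set of checks touching $A$. Since $\operatorname{cl}(Y)\subseteq W$, we have $\partial\operatorname{cl}(Y)\subseteq P_1\times P_2$. We claim that if $\varphi\in\mathcal F$ vanishes on $\partial Y$, then it vanishes on $\partial\operatorname{cl}(Y)$.

Argue by induction along the construction of the closure. When a qubit $(u,b)$ is added, we have $u\in U_1$, and $\varphi(\cdot,b)\in\mathcal F_1$ has at least $\ell_1+1$ zeros on $\mathcal N(u)$. It therefore vanishes on all of $\mathcal N(u)$. Type 2 is symmetric, which proves the claim.

Consequently, for all free sets $J_1,J_2$,
$$|\partial\operatorname{cl}(Y)\cap(J_1\times J_2)|\le\dim\mathcal F|_{\partial\operatorname{cl}(Y)}\le|\partial Y|\le\Delta|Y| .$$
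Summing over $\Delta_1\Delta_2$ pairs of free sets gives $|\partial\operatorname{cl}(Y)|\le\Delta^3|Y|$. Each check contains at most $\omega$ qubits, so $|\operatorname{cl}(Y)|\le\omega\Delta^3|Y|$. ∎

## Appendix B: Failure of single-check erasure

We prove Proposition 1, using the symmetric errors of [2, 3]. Take $\ell=k$ and $Z=\emptyset$.

The support of a generator $\mathbf g_{u,v}$ is closed. Indeed, the checks touching it are $\mathcal N(u)\times\mathcal N(v)$. Expansion for pairs gives $|\mathcal N(u)\cap\mathcal N(u')|\le2\varepsilon_1\Delta_1<k_1+1$ for $u'\ne u$, and similarly in $G_2$.

Let $r=B(\Delta_1+\Delta_2+\omega)+2$. Since the degrees are bounded and the code is large, there are two generators whose supports are at distance more than $2r+1$. Let $\mathbf e$ contain half of the type-1 qubits and half of the type-2 qubits of each. Its weight is $\Delta_1+\Delta_2$.

Consider a run in which the priors on $\mathcal N(c)$ are erased, for any check $c$. The same argument covers the initial run, with no erasure. The set $\mathcal N(c)$ is at distance more than $r$ from one of the two generators, say $\mathbf g_{u,v}$. Let $Y$ be the union of $\mathcal N(c)$ and the support of the other generator.

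By Lemma 5, $|\operatorname{cl}(Y)|\le r-2$, and each component of $\operatorname{cl}(Y)$ meets $Y$. So $\operatorname{cl}(Y)$ is at distance more than 2 from $\operatorname{supp}\mathbf g_{u,v}$, and the union of these two sets is closed. Its complement is settled on $\mathbf e$. By Lemma 2(1), every qubit of the complement sends $m_j$ at iteration $j$.

The checks of $\mathcal N(u)\times\mathcal N(v)$ therefore only relay messages between the qubits $(u,b)$ and $(a,v)$, with the sign $(-1)^{s_{(a,b)}}$. Here $s_{(a,b)}=e_{(u,b)}+e_{(a,v)}$.

This system is invariant under permutations of $\mathcal N(u)$ and $\mathcal N(v)$ that preserve the erroneous halves. It is also invariant under those that exchange the erroneous and correct halves in both sets simultaneously. These symmetries act transitively on the qubits of each type in the generator. At every iteration, all its qubits of a given type thus have the same hard decision.

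The syndrome of the estimate is then constant on $\mathcal N(u)\times\mathcal N(v)$, while $\mathbf s$ takes both values there. None of these checks touches $\mathcal N(c)$. Hence neither the full syndrome nor the partial syndrome used in [1] is ever matched. ∎
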